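\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A CHARACTERIZATION OF TORUS COVERS BY THEIR HOLONOMY VECTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
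The holonomy set of a translation surface consists of the vectors in the plane which are defined by its saddle connections. Weiss asked for which surfaces this set is uniformly discrete, and for which it is a Delone set. Wu answered the question for Veech surfaces. We prove that the holonomy set of an arbitrary translation surface is uniformly discrete if and only if the surface is a branched cover of a torus. In particular only torus covers can give Delone sets, and we decide which of the normal covers do. We also show that for almost every surface of genus at least two the holonomy set contains arbitrarily long arithmetic progressions of arbitrarily small diameter.
\end{abstract}

\section{Introduction}
\label{intro}

Let $X$ be a compact translation surface. Every saddle connection $s$ on $X$ determines a vector $\hol(s)\in\R^2$. The \emph{holonomy set} of $X$ and its \emph{gap} are
\begin{eqnarray*}
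\Lambda(X) & := & \{\hol(s) \mid s \text{ is a saddle connection on } X\},\\
\Gap(X) & := & \inf\{|v-w| \mid v,w\in\Lambda(X),\ v\neq w\}.
\end{eqnarray*}
Masur showed that the number of saddle connections of length at most $R$ grows quadratically in $R$ \cite{Ma88,Ma90}. So one may ask how closely $\Lambda(X)$ resembles a lattice on a small scale.

The set $\Lambda(X)$ is \emph{uniformly discrete} if $\Gap(X)>0$, and it is \emph{relatively dense} if it meets every disc of some fixed radius. A set with both properties is a \emph{Delone set}. The following problem is recorded in \cite[Problem 29]{Ad}. The form in which Weiss first asked it concerns the Delone property \cite{Wu}.

\begin{problem}[Weiss]
\label{Pr:Weiss}
Find necessary and sufficient conditions on $X$ for $\Lambda(X)$ to be uniformly discrete, to be relatively dense, or to be both.
\end{problem}

Wu treated the Veech surfaces, i.e. the surfaces whose stabilizer in $SL(2,\R)$ is a lattice.

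\begin{theorem}[\cite{Wu}]
\label{T:Wu}
Let $X$ be a Veech surface.
\begin{itemize}
\item[(i)] If $X$ is not square-tiled, then $\Gap(X)=0$.
\item[(ii)] If $X$ is square-tiled, then $\Lambda(X)$ is not relatively dense.
\end{itemize}
\end{theorem}

He also gave a double cover of a torus whose holonomy set is a Delone set. Later work has refined part (i). Burrin and Fairchild proved that close pairs of holonomy vectors on a Veech surface are rare \cite{BF}. For one Veech surface, the golden L, Bashan found arbitrarily close triples \cite{Ba}, and Dozier recently found discs of radius one containing arbitrarily many holonomy vectors \cite{Do}. All these results rest on a large group of affine symmetries, which most surfaces do not have.

In this paper we settle the uniform discreteness part of Problem \ref{Pr:Weiss} for all translation surfaces: \emph{$\Lambda(X)$ is uniformly discrete if and only if $X$ is a branched cover of a torus} (Theorem \ref{T:Main}). Thus $\Lambda(X)$ can be a Delone set only if $X$ is a torus cover which is not square-tiled. We show that this condition is also sufficient when the singular points take up more than half of each fibre in which they occur, for instance for normal covers (Theorem \ref{T:Delone}). Finally we prove that the unbounded clustering found by Dozier occurs on almost every surface of genus at least two (Theorem \ref{T:AE}).

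Our model is the corresponding question for a cofinite Fuchsian group, where the trace set takes the place of $\Lambda(X)$. Building on work of Schmutz \cite{Sch}, Geninska and Leuzinger \cite{GL} proved Sarnak's conjecture that bounded clustering of the traces implies arithmeticity, for groups with parabolic elements. The groups with a positive trace gap were determined by Hao \cite{Hao} in the non-cocompact case and by Bogachev \cite{Bog} in general. We take from \cite{GL} the following idea. A parabolic element places whole arithmetic progressions in the set under study, and outside the arithmetic case several such progressions can be forced to come close to each other. As in \cite{GL}, the proof splits into an irrational case and a harder rational case.

Here the progressions come from cylinders. In the irrational case we combine the argument of Wu with a theorem of Wright \cite{Wr}. In the rational case any two parallel cylinders may have commensurable circumferences, and then Wu's argument gives nothing. We use instead two \emph{non-parallel} cylinders which are crossed by one and the same saddle connection. Their progressions have a common point, so the differences fill out a lattice. With the help of the orbit closure theorem of Eskin, Mirzakhani and Mohammadi we make the covolume of this lattice arbitrarily small.

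We do not decide relative density for the torus covers outside the class mentioned above, nor for surfaces which are not torus covers. We also leave open whether clustering is unbounded on \emph{every} surface which is not a torus cover.

\paragraph{ }
The paper has three further sections. Section \ref{defs} contains the definitions and the results on orbit closures which we quote. In Section \ref{cyl} we prove some lemmas on cylinders. The three theorems are proved in Section \ref{spacing}.

\section{Definitions and known results}
\label{defs}

\subsection{Holonomy sets}

A \emph{translation surface} $X$ is a compact connected Riemann surface with a holomorphic $1$-form $\omega\neq0$ and a finite non-empty set $\Sigma$ which contains the zeros of $\omega$. The points of $\Sigma$ are called \emph{singular}, and those which are not zeros are called \emph{marked}. A \emph{saddle connection} is an oriented straight segment which has its end points in $\Sigma$ and does not meet $\Sigma$ otherwise. For a path or a class $\alpha\in H_1(X,\Sigma;\Z)$ we put $\hol(\alpha)=\int_\alpha\omega$. These numbers are the \emph{periods} of $X$, and the periods of closed curves are the \emph{absolute periods}. We identify $\C$ with $\R^2$ and write $v\wedge w$ for the determinant of two vectors. Every bounded set contains only finitely many elements of $\Lambda(X)$. The group $G:=GL^+(2,\R)$ acts on translation surfaces, and $\Lambda(gX)=g\Lambda(X)$.

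We call $X$ a \emph{torus cover} if there are a lattice $L\subset\C$ and a holomorphic map $\pi:X\to\C/L$ with $\pi^*dz=\omega$. No condition is imposed on the branch points. This holds if and only if the absolute periods lie in a lattice. We call $X$ \emph{square-tiled} if all its periods lie in a lattice.

\begin{lemma}
\label{L:Easy}
If $X$ is a torus cover, then $\Gap(X)>0$.
\end{lemma}
\begin{proof}
A saddle connection projects to a segment between two points of the finite set $\pi(\Sigma)$. Hence $\Lambda(X)$ lies in finitely many translates of $L$. The same is then true of $\Lambda(X)-\Lambda(X)$, so this set has only finitely many points in the unit disc.
\end{proof}

The next lemma allows us to disregard marked points.

\begin{lemma}
\label{L:Marked}
Let $X$ have genus at least two. There is a translation surface $X'$ without marked points such that $\Lambda(X')=\Lambda(X)$, and such that $X'$ is a torus cover if and only if $X$ is one.
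\end{lemma}
\begin{proof}
If $\Sigma$ is a single point, then it is a zero and we take $X'=X$. Otherwise a small loop around any point of $\Sigma$ is non-trivial in $H_1(X\setminus\Sigma;\Z/2\Z)$. Let $X'\to X$ be the normal branched cover with this deck group. Every point above $\Sigma$ is a ramification point, so the zeros of the lifted form are exactly the points above $\Sigma$. Therefore saddle connections lift and project to saddle connections. The absolute periods of $X'$ form a subgroup of finite index in those of $X$.
\end{proof}

A \emph{cylinder} $C$ on $X$ is a maximal open annulus in $X\setminus\Sigma$ which is foliated by parallel closed geodesics. Its two boundary components are chains of saddle connections. Any one of the closed geodesics, with a chosen orientation, is called the \emph{core} $\gamma_C$, and $\hol(\gamma_C)$ is the \emph{core vector}. The length of the core vector is the \emph{circumference}. The product of circumference and height is at most $\area(X)$. We denote by $I_C\in H^1(X,\Sigma;\Z)$ the intersection number with $\gamma_C$, counted positively for paths which pass from the right of $\gamma_C$ to its left.

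\begin{theorem}[\cite{Ma86}]
\label{T:Masur}
On every translation surface the directions of cylinders are dense in the circle.
\end{theorem}

\subsection{Orbit closures}
\label{SS:Orbit}

Let $\cH$ be a stratum of surfaces of genus at least two without marked points. Fix a topological model $(S,\Sigma)$, and let $\widetilde\cH$ be the space of surfaces $Y\in\cH$ together with an isotopy class of identifications with $(S,\Sigma)$. The mapping class group of $(S,\Sigma)$ acts on $\widetilde\cH$, with quotient $\cH$, and commutes with $G$. The period map
\[ \Phi:\widetilde\cH\to H^1(S,\Sigma;\C),\qquad \Phi(Y)(\alpha)=\hol(\alpha), \]
is a local biholomorphism. Let $\mathrm{pr}$ be the natural map from $H^1(S,\Sigma;\R)$ to $H^1(S;\R)$.

For a subspace $V\subseteq H^1(S,\Sigma;\R)$ the set $\Phi^{-1}(V\otimes\C)$ is a submanifold of $\widetilde\cH$. We call a connected component $\cN$ of it a \emph{sheet with tangent space} $V$. A path in $\widetilde\cH$ which starts in $\cN$ and whose periods stay in $V\otimes\C$ is contained in $\cN$. In particular $G$ preserves every sheet.

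\begin{theorem}[\cite{EM}, {\cite[Theorem 2.1]{EMM}}]
\label{T:EMM}
Let $X\in\cH$, and let $\widetilde\cM\subseteq\widetilde\cH$ be the preimage of the closure of $GX$. Then $\widetilde\cM$ is a locally finite union of sheets, which are permuted transitively by the mapping class group.
\end{theorem}

The theorem is usually stated locally: in period coordinates $\widetilde\cM$ is a finite union of linear subspaces defined over $\R$. By the identity theorem each of these pieces extends to a sheet inside $\widetilde\cM$. Transitivity holds because the translates of a sheet through $X$ form a closed $G$-invariant set.

Whenever $X$ is given, $\cN$ denotes one of these sheets which contains a lift of $X$, and $V$ is its tangent space.

\begin{corollary}
\label{C:Dense}
Every non-empty open subset of $\cN$ contains a lift of a surface $gX$ with $g\in G$.
\end{corollary}
\begin{proof}
All sheets of $\widetilde\cM$ have the same dimension. So the other sheets meet $\cN$ in a locally finite union of submanifolds of smaller dimension. Hence the given set contains a non-empty open subset of $\widetilde\cM$.
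\end{proof}

Each class in $H_1(S,\Sigma;\Z)$ is a linear functional on $V$. Two cylinders on a surface in $\cN$ are \emph{equivalent} if their cores are proportional as functionals on $V$. The dimension of $\mathrm{pr}(V)$ is even \cite{AEM}, and half of it is the \emph{rank}. We need three results of Wright. They are Theorem 1.9, Theorem 1.10 and Lemma 4.11 in \cite{Wr}.

\begin{theorem}[\cite{Wr}]
\label{T:Wright}
\begin{itemize}
\item[(i)] Suppose that $Y\in\cN$ has a cylinder in some direction, and that all cylinders in this direction have commensurable circumferences. Then $V$ is defined over $\Q$.
\item[(ii)] There is a surface in $\cN$ which decomposes into horizontal cylinders whose cores span a subspace of $V^*$ of dimension equal to the rank.
\item[(iii)] Let $Y\in\cN$ decompose into horizontal cylinders, with cores oriented to the right. Let $\cC$ be an equivalence class of these cylinders, and let $h_C$ be the height of $C$. Then $\sum_{C\in\cC}h_CI_C\in V$.
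\end{itemize}
\end{theorem}

\section{Cylinders and saddle connections across them}
\label{cyl}

\subsection{Progressions in the holonomy set}

A saddle connection \emph{crosses} the cylinder $C$ if its interior is contained in $C$. It then joins the two boundary components. Every cylinder is crossed by some saddle connection, since both boundary components contain singular points.

\begin{lemma}
\label{L:AP}
If $s$ crosses a cylinder with core vector $c$, then $\hol(s)+\Z c\subseteq\Lambda(X)$.
\end{lemma}
\begin{proof}
The universal cover of the cylinder is a strip. The singular points on each of its boundary lines are invariant under translation by $c$. Keep the initial point of a lift of $s$ and move its end point by a multiple of $c$. The interior of the new segment lies in the open strip, so the segment projects to a saddle connection.
\end{proof}

We compare two such progressions, first for parallel cylinders. The argument in this case is that of \cite{Wu}.

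\begin{corollary}
\label{C:Parallel}
If $X$ has two parallel cylinders with incommensurable circumferences and heights at most $h$, then $\Gap(X)\leq2h$.
\end{corollary}
\begin{proof}
We may assume that the cylinders are horizontal, with circumferences $c$ and $c'$. By Lemma \ref{L:AP}, $\Lambda(X)$ contains points $(x+kc,y)$ and $(x'+lc',y')$ for all $k,l\in\Z$, where $0<y,y'\leq h$. Since $\Z c+\Z c'$ is dense in $\R$, we can arrange that the first coordinates differ by a number in $(0,h)$.
\end{proof}

A \emph{linked pair} on $X$ consists of two non-parallel cylinders $C$ and $C'$ which are crossed by the same saddle connection. If $c$ and $c'$ are the core vectors, we call
\[ \frac{|c\wedge c'|}{\area(X)} \]
the \emph{size} of the pair. An element $g\in G$ carries linked pairs on $X$ to linked pairs on $gX$ of the same size.

\begin{proposition}
\label{P:Linked}
If $X$ has a linked pair of size $\eta$, then $\Gap(X)^2\leq\frac4\pi\,\eta\,\area(X)$.
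\end{proposition}
\begin{proof}
Let $v$ be the holonomy of the common saddle connection. By Lemma \ref{L:AP} the points $v+kc$ and $v+lc'$ lie in $\Lambda(X)$ for all $k,l\in\Z$. Hence $\Lambda(X)-\Lambda(X)$ contains the lattice $\Z c+\Z c'$, whose covolume is $\eta\,\area(X)$. By Minkowski's theorem this lattice has a vector $e\neq0$ with $\pi|e|^2\leq4\eta\,\area(X)$.
\end{proof}

\begin{rem}
On a torus cover of degree $d$ the vectors $c$ and $c'$ lie in $L$, so every linked pair has size at least $1/d$.
\end{rem}

\subsection{Deformation of cylinders}
\label{SS:Deform}

Let $C$ be a cylinder on $Y\in\widetilde\cH$. We use two deformations, both of which begin by cutting $Y$ along the core of $C$.
\begin{itemize}
\item We \emph{slide} $C$ by a vector $z$ parallel to the core if we reglue the two sides with the offset $z$. This adds $zI_C$ to $\Phi(Y)$.
\item If the core is horizontal and points to the right, we \emph{stretch} $C$ by $r\geq0$ if we insert a straight flat annulus of height $r$. This adds $irI_C$ to $\Phi(Y)$.
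\end{itemize}
Both deformations depend continuously on the parameter and change nothing outside $C$.

A closed geodesic which avoids $\Sigma$ persists on all nearby surfaces, and hence so does its cylinder. The following lemma will keep track of disjointness.

\begin{lemma}
\label{L:Disjoint}
Two non-parallel cylinders whose cores have algebraic intersection number zero are disjoint.
\end{lemma}
\begin{proof}
Otherwise consider the two closed geodesics through a common point. They have constant directions, so all their intersections have the same sign.
\end{proof}

A saddle connection which crosses $C$ need not cross it on nearby surfaces, because the boundary of $C$ may lose some of its singular points. We therefore call a cylinder $C$ on $Y\in\cN$ \emph{generic} if every saddle connection in its boundary is proportional to $\gamma_C$ as a functional on $V$.

\begin{lemma}
\label{L:Persist}
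Let $C$ be a generic cylinder on $Y\in\cN$ which is crossed by $s$. Then on all surfaces in $\cN$ close to $Y$ the cylinder $C$ is generic and is crossed by $s$.
\end{lemma}
\begin{proof}
Extend $s$ and the boundary of $C$ to a triangulation of $Y$ by saddle connections. A nearby surface $Y'$ is glued from slightly deformed triangles, whose edge vectors are given by $\Phi(Y')$. Cutting $C$ along $s$ gives a parallelogram which is a union of triangles. On $Y'$ these triangles form a polygon, bounded by two copies of $s$ and two chains of edges. If $Y'\in\cN$, then every edge in these chains is a positive multiple of $\hol(\gamma_C)$, because $C$ is generic. So the polygon is again a parallelogram. Gluing the two copies of $s$ gives a cylinder with the same boundary saddle connections as before.
\end{proof}

The next lemma produces linked pairs by means of a parabolic element.

\begin{lemma}
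\label{L:Twist}
Suppose that $Y\in\cN$ has all its periods in $\Q+i\Q$, and let $C$ be a generic cylinder on $Y$ which is crossed by a horizontal saddle connection. Then $C$ forms a linked pair with a generic cylinder $C'$. Moreover, $C'$ is disjoint from every horizontal cylinder which is disjoint from $C$.
\end{lemma}
\begin{proof}
The surface $Y$ is tiled by equal squares with horizontal and vertical sides. So it decomposes into horizontal cylinders with rational moduli. For a suitable integer $t>0$, a product of powers of the Dehn twists in these cylinders is an affine homeomorphism $\varphi$ of $Y$ with derivative
\[ u=\begin{bmatrix}1&t\\0&1\end{bmatrix}. \]
It preserves each horizontal cylinder and fixes each horizontal saddle connection.

The mapping class of $\varphi$ sends the point $Y\in\widetilde\cH$ to $u^{\pm1}Y$. Since $G$ preserves every sheet, the same finitely many sheets of $\widetilde\cM$ pass through $Y$ and through $u^{\pm1}Y$. Hence $\varphi$ permutes these sheets. After replacing $\varphi$ by a power we may assume that it preserves $\cN$, so that $\varphi^*V=V$.

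Put $C':=\varphi(C)$. The given horizontal saddle connection is fixed by $\varphi$, so it crosses $C'$ as well. The core vector $c$ of $C$ is not horizontal, and the core vector of $C'$ is $uc$. Thus $|c\wedge uc|=t(\im c)^2\neq0$, and $C$, $C'$ form a linked pair.

Let $b$ be a saddle connection in the boundary of $C$, with $\xi(b)=\kappa\,\xi(\gamma_C)$ for all $\xi\in V$. Applying this to $\varphi^*\xi$ gives $\xi(\varphi(b))=\kappa\,\xi(\gamma_{C'})$. So $C'$ is generic. The last assertion holds because $\varphi$ preserves each horizontal cylinder.
\end{proof}

\section{The spacing of the holonomy vectors}
\label{spacing}

\subsection{$\Lambda(X)$ is uniformly discrete if and only if $X$ is a torus cover}

We can now prove the main result.

\begin{theorem}
\label{T:Main}
Let $X$ be a translation surface. Then $\Gap(X)>0$ if and only if $X$ is a torus cover.
\end{theorem}
\begin{proof}
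One implication is Lemma \ref{L:Easy}. For the other, suppose that $X$ is not a torus cover. Then its genus is at least two, and by Lemma \ref{L:Marked} we may assume that it has no marked points. Let $\cN$ and $V$ be as in \S\ref{SS:Orbit}. We distinguish two cases.

\begin{itemize}
\item[\textbf{Case 1:}] $V$ is not defined over $\Q$.
\end{itemize}
Let $R>0$. A cylinder of circumference at most $R$ is bounded by saddle connections of length at most $R$, so only finitely many directions contain such a cylinder. By Theorem \ref{T:Masur} there is a direction which contains cylinders, all of them of circumference greater than $R$. Their heights are less than $\area(X)/R$. By Theorem \ref{T:Wright}(i) two of them have incommensurable circumferences. Corollary \ref{C:Parallel} gives $\Gap(X)\leq2\,\area(X)/R$. As $R$ is arbitrary, $\Gap(X)=0$.

\begin{itemize}
\item[\textbf{Case 2:}] $V$ is defined over $\Q$.
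\end{itemize}
The space $\mathrm{pr}(V)$ contains the real and the imaginary part of $[\omega]$, and these are linearly independent. Suppose that the rank is one. Then $\mathrm{pr}(V)$ has a basis of two integral classes $\xi_1$, $\xi_2$, and $[\omega]=z_1\xi_1+z_2\xi_2$ with $z_1,z_2\in\C$ linearly independent over $\R$. So the absolute periods lie in the lattice $\Z z_1+\Z z_2$, contrary to our assumption.

Hence the rank is at least two. Proposition \ref{P:Small} below shows that $X$ has linked pairs of arbitrarily small size, and Proposition \ref{P:Linked} gives $\Gap(X)=0$.
\end{proof}

\begin{proposition}
\label{P:Small}
Suppose that $V$ is defined over $\Q$ and that the rank is at least two. Then for every $\eta>0$ the surface $X$ has a linked pair of size less than $\eta$.
\end{proposition}
\begin{proof}
We construct such a pair on some surface in $\cN$ and then transfer it to $X$.

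\begin{itemize}
\item[\textit{Step 1.}] We choose two classes of cylinders.
\end{itemize}
By Theorem \ref{T:Wright}(ii) there is a surface $Y_0\in\cN$ which decomposes into horizontal cylinders, not all of them equivalent. We orient the cores to the right. Let $\cC$ and $\cD$ be two different equivalence classes, and fix $C\in\cC$. By Theorem \ref{T:Wright}(iii),
\[ \sum_{B\in\cC}h_BI_B\in V \qquad\text{and}\qquad \sigma:=\sum_{D\in\cD}h_DI_D\in V, \]
where $h_B$ and $h_D$ are the heights on $Y_0$.

The classes $I_B$, $B\in\cC$, are linearly independent, as one sees by evaluating them on crossing saddle connections. The intersection of $V$ with their span is defined over $\Q$, and it contains an element in which $I_C$ has a non-zero coefficient. Hence there is an element
\[ \tau=\sum_{B\in\cC}t_BI_B\in V \qquad\text{with } t_B\in\Q \text{ and } t_C=1. \]

\begin{itemize}
\item[\textit{Step 2.}] There is a surface $Y_1\in\cN$ with periods in $\Q+i\Q$ on which all cylinders of $\cC$ and $\cD$ persist, and which has the following properties. The cores of $\cD$ are horizontal and point to the right. The cylinders of $\cC$ are parallel to each other, are not horizontal, and are disjoint from those of $\cD$. The cylinder $C$ is generic.
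\end{itemize}
Suppose that $\alpha,\beta\in H_1(S,\Sigma;\Z)$ are linearly independent as functionals on $V$. Then $\hol(\alpha)\wedge\hol(\beta)$ is a non-zero real polynomial on $V\otimes\C$. There are only countably many such pairs. So there is a surface in $\cN$, arbitrarily close to $Y_0$, at which none of these polynomials vanishes.

On this surface the cylinders of $\cC$ and $\cD$ persist. Within each class the cores remain positive multiples of each other, but the two classes are no longer parallel. The boundary saddle connections of $C$ are parallel to its core, so they are proportional to it on $V$. Thus $C$ is generic.

These properties are open in $\cN$, the last one by Lemma \ref{L:Persist}. Since $V$ is defined over $\Q$, we may therefore move to a nearby surface with periods in $\Q+i\Q$. We then apply a rational matrix in $G$ which makes the cores of $\cD$ point to the right. The cores of $\cC$ and $\cD$ were disjoint on $Y_0$, so Lemma \ref{L:Disjoint} gives the disjointness.

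\begin{itemize}
\item[\textit{Step 3.}] There is a surface $Y_2$ with all the properties of Step 2 on which $C$ is crossed by a horizontal saddle connection.
\end{itemize}
Let $c$ be the core vector of $C$ on $Y_1$. Let $s$ be a saddle connection which crosses $C$, oriented so that $I_C(s)=1$. Then $\tau(s)=1$. For $r\in\R$ we slide every $B\in\cC$ by $rt_Bc$. This gives a path of surfaces with periods $\Phi(Y_1)+rc\,\tau$, and so the path stays in $\cN$.

The cylinders of $\cD$ are not affected. The cylinder $C$ keeps its boundary and hence remains generic. It is now crossed by a saddle connection with holonomy $\hol(s)+rc$. Since $\im c\neq0$, we can take $r=-\im\hol(s)/\im c$, which makes this saddle connection horizontal. This $r$ is rational, so the periods stay in $\Q+i\Q$.

\begin{itemize}
\item[\textit{Step 4.}] There is a surface $Y_3\in\cN$ with a linked pair of generic cylinders of size less than $\eta$.
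\end{itemize}
By Lemma \ref{L:Twist}, $C$ forms a linked pair on $Y_2$ with a generic cylinder $C'$, and both are disjoint from all cylinders of $\cD$. For $r\geq0$ we stretch every $D\in\cD$ by $rh_D$. The resulting surfaces have periods $\Phi(Y_2)+ir\sigma$, so they lie in $\cN$.

The cylinders $C$ and $C'$, their boundaries and their common saddle connection do not change. On the other hand the area tends to infinity with $r$. So the size of the pair is less than $\eta$ when $r$ is large.

\begin{itemize}
\item[\textit{Step 5.}] We return to $X$.
\end{itemize}
We apply Lemma \ref{L:Persist} to $C$ and to $C'$. It shows that all surfaces in a neighbourhood of $Y_3$ in $\cN$ have a linked pair of size less than $\eta$. By Corollary \ref{C:Dense} one of these surfaces is of the form $gX$. Applying $g^{-1}$ gives the required pair on $X$.
\end{proof}

\subsection{The Delone property}

Theorem \ref{T:Main} reduces the original question of Weiss to torus covers. We say that a torus cover $\pi:X\to\C/L$ of degree $d$ is \emph{mostly singular} if for every $p\in\pi(\Sigma)$ the local degrees of $\pi$ at the points of $\Sigma\cap\pi^{-1}(p)$ add up to more than $d/2$. Examples are tori with marked points and, when there are no marked points, all normal covers and all covers of degree at most three.

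\begin{theorem}
\label{T:Delone}
\begin{itemize}
\item[(i)] If $\Lambda(X)$ is a Delone set, then $X$ is a torus cover which is not square-tiled.
\item[(ii)] If $X$ is a mostly singular torus cover which is not square-tiled, then $\Lambda(X)$ is a Delone set.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem \ref{T:Main} and Theorem \ref{T:Wu}(ii), since square-tiled surfaces are Veech surfaces.

For (ii) we only have to prove relative density, by Lemma \ref{L:Easy}. We may assume that $L=\Z^2$. Put $P=\pi(\Sigma)$, and let $n$ be the number of points in $P$. Consider a segment on the torus which joins two points of $P$ and has no point of $P$ in its interior. More than half of its $d$ lifts begin in $\Sigma$, and more than half end in $\Sigma$. So one lift is a saddle connection. It is therefore enough to find a relatively dense set of such segments.

By a \emph{difference} we mean a vector in $\R^2$ which represents $q-p$ for some $p,q\in P$. The differences have finitely many images in the $\Q$-vector space $\R^2/\Q^2$. One of the images is non-zero, because $X$ is not square-tiled. Among the images which are positive rational multiples of this one we take the smallest. This gives points $p,q\in P$ and a vector $\delta=(\delta_1,\delta_2)\notin\Q^2$ representing $q-p$ such that
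\begin{equation}
\label{E:Minimal}
\theta-t\delta\notin\Q^2\quad\text{for every difference $\theta$ and every rational } t\in(0,1).
\end{equation}
There is a $\Q$-linear map $f:\R\to\Q$ with $f(1)=0$ and $(f(\delta_1),f(\delta_2))\neq(0,0)$. After changing the basis of $\Z^2$ and rescaling $f$ we may assume that $f(\delta_1)=1$ and $f(\delta_2)=0$.

Fix $n$ vectors $\theta=(\theta_1,\theta_2)$ which represent the points of $P-p$. For $a,b\in\Z$, the segment from $p$ with holonomy $(a+\delta_1,b+\delta_2)$ ends at $q$. It has a point of $P$ in its interior if and only if
\begin{equation}
\label{E:Block}
t\,(a+\delta_1,\,b+\delta_2)=(a'+\theta_1,\,b'+\theta_2)
\end{equation}
for one of these $\theta$, some $t\in(0,1)$ and some $a',b'\in\Z$. We claim that there is a number $b_0$ such that, for $|b|\geq b_0$, this cannot happen for $2n+1$ consecutive values of $a$. The claim implies relative density.

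Suppose that it does happen for some $b$ with $b+\delta_2\neq0$. Then three of these values $a_1,a_2,a_3$ belong to the same $\theta$. For each of them (\ref{E:Block}) gives
\[ (a+\delta_1)(b'+\theta_2)=(b+\delta_2)(a'+\theta_1). \]
Applying $f$ we obtain
\[ a f(\theta_2)+b'+f(\delta_1\theta_2)=b f(\theta_1)+f(\delta_2\theta_1). \]
Thus $b'$ is an affine function of $a$, and so is
\[ t=\frac{b'+\theta_2}{b+\delta_2}=t_0+\rho a,\qquad\text{where } \rho=-\frac{f(\theta_2)}{b+\delta_2}. \]
Hence the polynomial $(t_0+\rho a)(a+\delta_1)-\theta_1$ in $a$ takes integer values at $a_1,a_2,a_3$. By Lagrange interpolation
\[ \rho\,(a_1-a_2)(a_1-a_3)(a_2-a_3)\in\Z. \]
So either $\rho=0$ or $|\rho|\geq(2n)^{-3}$. We choose $b_0$ so large that the second possibility is excluded for all $n$ vectors $\theta$.

Then $t=t_0$ for all three values of $a$. By (\ref{E:Block}) the number $t(a_1-a_2)$ is an integer, so $t$ is rational. Using (\ref{E:Block}) once more we get $\theta-t\delta\in\Q^2$, which contradicts (\ref{E:Minimal}).
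\end{proof}

\subsection{Clustering is unbounded on almost every surface}

Theorem \ref{T:Main} provides close pairs of holonomy vectors. On a typical surface there are also arbitrarily large clusters. ``Almost every'' refers to Lebesgue measure in period coordinates on the principal stratum, which consists of the surfaces with only simple zeros and no marked points.

\begin{theorem}
\label{T:AE}
Fix a genus greater than one. For almost every surface $X$ of this genus, and for all integers $m\geq2$ and all $\varepsilon>0$, the set $\Lambda(X)$ contains an arithmetic progression of $m$ distinct points whose common difference has length less than $\varepsilon$.
\end{theorem}

The proof uses the following lemma.

\begin{lemma}
\label{L:Weil}
Almost every $\alpha\in\R$ has the following property. For all integers $m\geq1$ and $k\geq3$ there are infinitely many primes $q$ such that, with $p=\lfloor\alpha q\rfloor$, there are integers $q_1,\ldots,q_m\in[q/k,\,2q/k]$ with
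\[ q_j(p-j)\equiv-1\pmod q\qquad\text{for } j=1,\ldots,m. \]
\end{lemma}
\begin{proof}
It suffices to treat one pair $m,k$ and $\alpha\in[0,1]$. Write $\overline{x}$ for the inverse of $x$ modulo $q$. Let $(h_0,\ldots,h_m)\neq0$ be a fixed integer vector. For large $q$ the rational function $h_0x-\sum_jh_j/(x-j)$ is non-constant modulo $q$. By Weil's bound for exponential sums with rational functions (see \cite{Bom}),
\[ \sum_{\substack{p\bmod q\\ p\not\equiv1,\ldots,m}}\exp\Big(\frac{2\pi i}{q}\Big(h_0p-\sum_{j=1}^mh_j\,\overline{(p-j)}\Big)\Big)=O(\sqrt q). \]
By Weyl's criterion the points $\frac1q\big(p,-\overline{(p-1)},\ldots,-\overline{(p-m)}\big)$ become equidistributed in $(\R/\Z)^{m+1}$ as $q\to\infty$.

Let $E_q$ be the set of those $\alpha$ for which $q$ satisfies the condition of the lemma. For every interval $J\subseteq[0,1]$ it follows that the measure of $E_q\cap J$ tends to $k^{-m}|J|$. Hence the set of $\alpha$ which lie in infinitely many $E_q$ meets $J$ in measure at least $k^{-m}|J|$. By Lebesgue's density theorem this set has full measure.
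\end{proof}

\begin{proof}[Proof of Theorem \ref{T:AE}]
A \emph{slit torus} in $X$ is a subsurface which is obtained by cutting a flat torus $\R^2/L$ along an embedded segment $[0,s]$, where the two ends of the segment are different singular points of $X$. If $\lambda\in L$ and the open segment from $0$ to $\lambda+s$ misses the set $L+[0,s]$, then $\lambda+s\in\Lambda(X)$.

\begin{itemize}
\item[\textit{Step 1.}] Almost every $X$ contains slit tori of arbitrarily small area.
\end{itemize}
Let $\eta>0$. Take a surface of genus one less with only simple zeros, and a torus of much smaller area. Cut both along short parallel segments of equal length which avoid the zeros, and glue them crosswise. The result lies in the principal stratum and contains a slit torus which takes up a fraction less than $\eta$ of the area. The two sides of the slit are homologous saddle connections, so the slit torus persists on all nearby surfaces.

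The surfaces with such a slit torus therefore form a non-empty open $G$-invariant set. The principal stratum is connected \cite{KZ}, and $G$ acts ergodically on it \cite{Ma82,Ve}. So this set has full measure. Now let $\eta$ run through a sequence tending to $0$.

\begin{itemize}
\item[\textit{Step 2.}] For almost every $X$, every slit torus in $X$ and every basis $e_1,e_2$ of its lattice, we have $s=\kappa(\alpha e_1+e_2)$, where $\kappa\neq0$ and $\alpha$ has the property of Lemma \ref{L:Weil}.
\end{itemize}
The vectors $e_1$ and $e_2$ are the periods of two independent absolute classes, and $s$ is the period of a class with non-zero boundary. So these three periods are part of a system of local coordinates on the stratum. For fixed $e_1$ and $e_2$ the excluded vectors $s$ form a null set. There are only countably many triples of classes, so the assertion follows from Fubini's theorem.

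\begin{itemize}
\item[\textit{Step 3.}] We construct the progression.
\end{itemize}
Let $X$ satisfy the conclusions of Steps 1 and 2. By Minkowski's theorem $X$ contains a slit torus whose lattice has a basis $e_1,e_2$ with $|e_1|<\varepsilon$. Replacing the basis by its negative if necessary, we have $\kappa>0$. We use coordinates with respect to this basis, so that $L=\Z^2$ and $s=\kappa(\alpha,1)$.

Choose an integer $k\geq3$ with $k>2\kappa(m+1)$. Then choose $q>k$ and $p,q_1,\ldots,q_m$ as in Lemma \ref{L:Weil}. For $j=1,\ldots,m$ put
\[ \lambda_j=(p-j,\,q),\qquad p_j=\frac{1+q_j(p-j)}{q}\in\Z,\qquad F_j(x,y)=p_jy-q_jx. \]
The linear form $F_j$ takes integer values on $L$, and $F_j(\lambda_j)=1$. Furthermore
\[ F_j(s)=\kappa\Big(\frac1q+\frac{q_j}{q}\,(p-j-\alpha q)\Big). \]
Since $-m-1<p-j-\alpha q\leq-1$ and $1/k\leq q_j/q\leq2/k$, we get
\[ -1<-\frac{2\kappa(m+1)}{k}<F_j(s)\leq\kappa\Big(\frac1q-\frac1k\Big)<0. \]
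On $L+[0,s]$ the values of $F_j$ lie in the intervals $[\,l+F_j(s),\,l\,]$ with $l\in\Z$. On the open segment from $0$ to $\lambda_j+s$ they lie in $(0,\,1+F_j(s))$, which is disjoint from all these intervals. Hence $\lambda_1+s,\ldots,\lambda_m+s$ belong to $\Lambda(X)$. They form an arithmetic progression with common difference $-e_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} F. Adiceam, \emph{Around the Danzer problem and the construction of dense forests}, arXiv:2010.06756.

\bibitem{AEM} A. Avila, A. Eskin, M. M\"oller, \emph{Symplectic and isometric $SL(2,\R)$-invariant subbundles of the Hodge bundle}, J. Reine Angew. Math. 732 (2017), 1--20.

\bibitem{Ba} S. Bashan, \emph{Uniform discreteness of discrete orbits of non-uniform lattices in $SL_2(\R)$}, preprint, 2024.

\bibitem{Bog} N. Bogachev, \emph{Proof of the positive trace gap conjecture}, arXiv:2609.29033.

\bibitem{Bom} E. Bombieri, \emph{On exponential sums in finite fields}, Amer. J. Math. 88 (1966), 71--105.

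\bibitem{BF} C. Burrin, S. Fairchild, \emph{Pairs in discrete lattice orbits with applications to Veech surfaces}, with an appendix by J. Chaika, arXiv:2211.14621.

\bibitem{Do} B. Dozier, \emph{Unbounded bunching of saddle connections on the golden L}, arXiv:2606.21601.

\bibitem{EM} A. Eskin, M. Mirzakhani, \emph{Invariant and stationary measures for the $SL(2,\R)$ action on moduli space}, Publ. Math. IH\'ES 127 (2018), 95--324.

\bibitem{EMM} A. Eskin, M. Mirzakhani, A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $SL(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015), 673--721.

\bibitem{GL} S. Geninska, E. Leuzinger, \emph{A geometric characterization of arithmetic Fuchsian groups}, Duke Math. J. 142 (2008), 111--125.

\bibitem{Hao} Y. Hao, \emph{Bounded clustering property characterizes arithmetic nonuniform Kleinian groups}, arXiv:2303.01395.

\bibitem{KZ} M. Kontsevich, A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

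\bibitem{Ma82} H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982), 169--200.

\bibitem{Ma86} H. Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. 53 (1986), 307--314.

\bibitem{Ma88} H. Masur, \emph{Lower bounds for the number of saddle connections and closed trajectories of a quadratic differential}, in: Holomorphic Functions and Moduli I, Springer, 1988, 215--228.

\bibitem{Ma90} H. Masur, \emph{The growth rate of trajectories of a quadratic differential}, Ergodic Theory Dynam. Systems 10 (1990), 151--176.

\bibitem{Sch} P. Schmutz, \emph{Arithmetic groups and the length spectrum of Riemann surfaces}, Duke Math. J. 84 (1996), 199--215.

\bibitem{Ve} W. A. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.

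\bibitem{Wr} A. Wright, \emph{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. 19 (2015), 413--438; arXiv:1302.4108.

\bibitem{Wu} C. Wu, \emph{Delon\'e property of the holonomy vectors of translation surfaces}, Israel J. Math. 214 (2016), 733--740; arXiv:1408.4828.

\end{thebibliography}

\end{document}
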